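# Speed, Power and Inversion of Motion of a Model Bristle-Bot: a Finite-Amplitude Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertically vibrated bristle-bot can reverse its direction of travel when the driving frequency changes. So far this has been proved only for weak forcing and nearly undeflected legs. We derive an exact relation between the average velocity of the robot and the power it dissipates. For stiff legs the two are proportional at every amplitude compatible with contact, whether or not the motion is periodic, and the inversion frequency does not depend on the amplitude. For compliant legs we bound the error in this law, find the inversion frequency under an arbitrary static load, and compute its first amplitude correction. Periodic gaits are shown to persist from rest until the legs unload or the robot collapses. Finally, we prove that with Coulomb friction the same frequency separates forward from backward motion at the onset of slip.

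## 1 Introduction

Bristle-bots convert a vertical vibration into horizontal travel by means of inclined elastic legs. Giomi, Hawley-Weld and Mahadevan [8] attributed the propulsion to the periodic modulation of the grip. DeSimone and Tatone [4] modelled the tangential force by

$$T=-\mu N\dot X, \tag{1}$$

where $N$ is the normal force and $\dot X$ the foot velocity, and observed numerically that the direction depends on the frequency. Cicconofri and DeSimone [3] explained this through a convergent expansion in a small amplitude $\eta$, assuming a static leg deflection $\epsilon=O(\eta^2)$. The leading term of their average velocity changes sign at

$$\Omega_{\rm inv}=\frac{\sqrt{k/M}}{L\cos\alpha}. \tag{2}$$

Here $M$ is the mass, and $k$, $L$, $\alpha$ are the stiffness, length and rest angle of the legs. Cicconofri, Becker, Noselli, DeSimone and Zimmermann [2] expressed this leading term directly through the forcing and observed the reversal experimentally.

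For dry friction, Kim, Hao, Mohazab and Ansari [9] computed the stick and slip resonances about the loaded equilibrium, and found both directions of travel in simulations and experiments. Barois, Boucherie, Tadrist and Kellay [1] studied a rigid base carrying a resonant plate, and predicted its direction from which of two slip thresholds is reached first. General existence results for gaits cover weak forcing [5] or prescribed shape changes [7]. To our knowledge, no earlier result proves in which direction the model of [3, 4] moves at finite amplitude.

Our main result is that, in the limit of stiff legs, the average velocity $\bar v$ and the average dissipated power $P$ satisfy

$$Mg\,\bar v=\cot\alpha\left(\frac{\Omega_{\rm inv}^2}{\Omega^2}-1\right)P. \tag{3}$$

The law (3) is exact. It holds for every amplitude, every $\mu$ and every bounded motion that stays in contact, and $P$ is strictly positive. Hence (2) is the only inversion frequency, however strong the higher harmonics generated by (1) may be.

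For legs of finite stiffness, $\alpha$ and $k$ must be replaced by the loaded angle and the tangent stiffness. The remaining error in (3) is bounded by a multiple of $P$ times the angular swing of the legs. No relation between $\epsilon$ and $\eta$ is needed.

Section 2 recalls the model. Section 3 proves the speed–power law and states the results on periodic gaits and dry friction. Section 4 discusses their meaning, and the remaining proofs are in the Appendix.

## 2 The model

We use the model of [3]. The body does not rotate, the legs are rigid and massless, and the feet stay on the ground. Let $\psi$ be the angle between the legs and the vertical, and $u$ the horizontal position of the body. The height of the body is $h=L\cos\psi$ and the foot is at $X=u+L\sin\psi$. The balance laws are

$$M\ddot h=N-Mg+F_0\sin\Omega t,\qquad M\ddot u=T,\qquad k(\psi-\alpha)=NL\sin\psi+TL\cos\psi. \tag{4}$$

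Friction is given by (1), except in Sections 3.5 and 5.4.

We assume $0<\alpha<\pi/2$ and $MgL<k(\pi/2-\alpha)$, so that the robot can stand. The convex function $k(\psi-\alpha)-MgL\sin\psi$ then has a single zero $\beta$ in $(\alpha,\pi/2)$, with positive derivative. We set

$$k_*=k-MgL\cos\beta>0,\qquad \Omega_*=\frac{\sqrt{k_*/M}}{L\cos\beta}. \tag{5}$$

## 3 Exact averages

### 3.1 Non-dimensionalization

Put $\sigma=\sin\beta$, $\chi=\cos\beta$ and

$$\epsilon=\frac{MgL\sigma}{k_*},\qquad \eta=\frac{F_0}{Mg},\qquad \omega=\frac{\Omega}{\Omega_*},\qquad \xi=\frac{\mu MgL^2\chi^2\Omega}{k_*},$$

$$\gamma=\omega^2\tan^2\beta,\qquad \lambda=\frac{\xi}{\omega^2},\qquad \kappa=\frac1{\omega^2}-1 .$$

As in [2], $\eta$ measures the driving force. Primes denote derivatives in $\tau=\Omega t$, and $f=\eta\sin\tau$. The unknowns $\theta,w,s,n,r$ are defined by

$$\psi=\beta+\epsilon\theta,\quad \dot u=\epsilon L\chi\Omega\,w,\quad \dot X=\epsilon L\chi\Omega\,s,\quad N=Mg\,n,\quad T=Mg\tan\beta\;r .$$

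We also need the following functions of $\theta$:

$$x=\frac{\sin\psi-\sigma}{\epsilon\chi},\qquad y=\frac{\chi-\cos\psi}{\epsilon\sigma},\qquad c=\frac{\cos\psi}{\chi},\qquad J=\frac{\tan\psi}{\tan\beta},$$

$$\ell=1+(1+\epsilon\cot\beta)\theta,\qquad q=\frac{\ell}{c}-J .$$

Thus $\ell$ is the spring torque divided by its static value, $x'=c\theta'$ and $y'=Jx'$. Equations (4) are equivalent to

$$\gamma y''=1-n-f,\qquad \omega^2w'=r,\qquad r=q-(n-1)J,\qquad s=w+x', \tag{6}$$

and (1) becomes

$$r=-\xi ns. \tag{7}$$

We regard $(\beta,\epsilon,\omega,\xi,\eta)$ as the independent parameters, with $\alpha=\beta-\epsilon\sigma/(\sigma+\epsilon\chi)$. All the functions above extend analytically to $\epsilon=0$, where

$$x=y=q=\theta,\qquad c=J=1,\qquad \beta=\alpha,\qquad \Omega_*=\Omega_{\rm inv}.$$

We call this the *stiff-leg model*. It retains the full nonlinearity of (7), and it is the system that determines the leading-order velocity in [2, 3].

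By a *motion* we mean a solution of (6) on $\tau\ge0$ such that:

- $\theta'$ and $w$ are locally Lipschitz, and $\theta,\theta',w$ are bounded;
- $\psi$ stays in a compact subinterval of $(0,\pi/2)$;
- $n_-\le n\le n_+$ for some positive constants $n_\pm$.

Motions need not be periodic. We write $\langle g\rangle=\lim_j\tau_j^{-1}\int_0^{\tau_j}g$ and $\|g\|=\langle g^2\rangle^{1/2}$, where $\tau_j\to\infty$ is any sequence along which the finitely many averages used below converge. Every sequence tending to infinity has such a subsequence, so our estimates hold for all limit points of the time averages.

Set $\bar w=\langle w\rangle$ and $D=-\langle rs\rangle$. The dimensional quantities are

$$\bar v=\epsilon L\chi\Omega\,\bar w,\qquad P=Mg\,\epsilon L\sigma\Omega\,D. \tag{8}$$

### 3.2 Two identities

Let $Y=y-f/\gamma$. Since $f''=-f$, the first and third equations in (6) read

$$n-1=-\gamma Y'',\qquad r=q+\gamma JY''. \tag{9}$$

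This is where the sinusoidal form of the forcing enters.

**Lemma 1.** *For every motion, whatever the friction law, $\langle n\rangle=1$, $\langle r\rangle=0$ and*

$$D=\langle f'y\rangle,\qquad \bar w=\langle ns\rangle+\kappa D+\langle\rho\rangle, \tag{10}$$

*where*

$$\rho=f'\left(\frac{q-y}{\omega^2}-(x-y)\right)+\frac\gamma2\,J'\left(x'^2+\tan^2\!\beta\;Y'^2\right). \tag{11}$$

*In the stiff-leg model $\rho\equiv0$.*

*Proof.* Write $g_1\cong g_2$ when $g_1-g_2$ is the derivative of a bounded function. Clearly $n\cong1$ and $r\cong0$. Any function of $\theta$ multiplied by $\theta'$ is $\cong0$, and this applies to $qx'$ and $qy'$. Therefore

$$rs=\omega^2ww'+qx'-(n-1)y'\cong(\gamma y''+f)y'\cong-f'y, \tag{12}$$

which is the first identity in (10).

Next, (9) gives $ns\cong w-\gamma Y''w-\gamma Y''x'$. We integrate the last two terms by parts:

$$-\gamma Y''w\cong\frac{\gamma}{\omega^2}Y'\,(q+\gamma JY'')\cong-\frac{f'q}{\omega^2}-\frac{\gamma^2}{2\omega^2}J'Y'^2,$$

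$$-\gamma Y''x'=-fx'-\frac{\gamma y'y''}{J}\cong f'x-\frac\gamma2J'x'^2 .$$

Since $\gamma/\omega^2=\tan^2\beta$, these relations and (12) yield

$$w\cong ns+\kappa f'y+\rho\cong ns-\kappa\,rs+\rho. \tag{13}$$

Averaging proves the second identity. For $\epsilon=0$ we have $q=x=y$ and $J'=0$, so $\rho=0$. ∎

### 3.3 The speed–power law

Under (7) we have $\langle ns\rangle=-\langle r\rangle/\xi=0$, which is the averaged force balance used in [3]. Lemma 1 then becomes $\bar w=\kappa D+\langle\rho\rangle$. To determine the sign of $\bar w$ we must show that $D$ is positive and controls $\langle\rho\rangle$. Define

$$\delta=\sup\big(|\psi-\beta|+|\psi'|\big)=\epsilon\sup\big(|\theta|+|\theta'|\big),\qquad \Lambda=\xi n_++\frac1{\xi n_-}.$$

**Theorem 1.** *Let $(\beta,\omega,\epsilon)$ range over a compact subset of $(0,\pi/2)\times(0,\infty)\times[0,\infty)$. There are $\delta_0,C>0$ such that, for all $\xi,\eta>0$, every motion obeying (7) with $\delta\le\delta_0$ satisfies*

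$$D\ge\frac{\eta^2}{C\Lambda},\qquad |\bar w-\kappa D|\le C\Lambda\,\delta\,D. \tag{14}$$

*Hence the robot moves forward if $\kappa>C\Lambda\delta$ and backward if $\kappa<-C\Lambda\delta$.*

*In the stiff-leg model $\delta=0$, so every motion at every amplitude satisfies*

$$\bar w=\left(\frac1{\omega^2}-1\right)D,\qquad D>0. \tag{15}$$

*For $\epsilon=0$ and $\omega=1$, the robot remains forever within a bounded distance of its starting point.*

*Proof.* Throughout, $C$ depends only on the compact set. For small $\delta_0$, Taylor's formula in the variable $\epsilon\theta$ gives

$$|x-\theta|+|y-\theta|+|q-\theta|\le C\delta|\theta|,\qquad |c-1|+|J-1|+|J'|\le C\delta. \tag{16}$$

Let $E^2=\|r\|^2+\|s\|^2$. Since $D=\xi\langle ns^2\rangle=\langle r^2/n\rangle/\xi$, we have $E^2\le\Lambda D$. We claim that

$$\|\theta\|+\|\theta'\|+\|f\|\le CE. \tag{17}$$

The horizontal balance is $\omega^2(s-x')'=r$. Multiply it by $x$ and by $f$, average, and integrate by parts:

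$$\|x'\|^2=\langle sx'\rangle+\frac{\langle rx\rangle}{\omega^2},\qquad \langle xf\rangle=\langle sf'\rangle+\frac{\langle rf\rangle}{\omega^2}.$$

With (16) and $\|f'\|=\|f\|$, this gives

$$\|\theta'\|^2\le C\big(E^2+E\|\theta\|\big),\qquad |\langle yf\rangle|\le C\big(E+\delta\|\theta\|\big)\|f\|. \tag{18}$$

The vertical balance is $\gamma y''+f=(r-q)/J$. Multiplying it by $f$ and by $y$, we obtain

$$\|f\|^2=\gamma\langle yf\rangle+\Big\langle\frac{(r-q)f}{J}\Big\rangle,\qquad \Big\langle\frac{qy}{J}\Big\rangle=\gamma\|y'\|^2-\langle yf\rangle+\Big\langle\frac{ry}{J}\Big\rangle .$$

The first equality shows that $\|f\|\le C(\|\theta\|+E)$. The left side of the second is at least $\|\theta\|^2/2$ if $\delta_0$ is small. Inserting (18), we find

$$\|\theta\|^2\le C\big(E^2+E\|\theta\|+\delta\|\theta\|^2\big).$$

We decrease $\delta_0$ to absorb the last term. Then $\|\theta\|\le CE$, and (17) follows.

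Since $\|f\|^2=\eta^2/2$, (17) implies the first inequality in (14). By (11) and (16), $|\rho|\le C\delta(\theta^2+\theta'^2+f'^2)$. Hence $|\langle\rho\rangle|\le C\delta E^2\le C\Lambda\delta D$, which is the second inequality.

Finally, if $\epsilon=0$ and $\omega=1$, then (13) gives $w\cong ns=-w'/\xi\cong0$. ∎

By (8), equation (15) is the law (3).

### 3.4 Periodic gaits and the inversion frequency

We now show that there are large motions to which Theorem 1 applies. Consider the open region

$$U=\{(\theta,\theta',w):\ \ell>0,\ \ \psi<\pi/2,\ \ J-\xi s>0\}.$$

On $U$, equations (6) and (7) give

$$n=\frac{\ell}{c\,(J-\xi s)}>0, \tag{19}$$

and they form an analytic system of ordinary differential equations for $(\theta,\theta',w)$. A *gait* is a $2\pi$-periodic solution in $U$. We identify it with its initial value.

**Theorem 2.** *There is a connected set $\mathcal C$ of pairs $(\eta,\text{gait})$ with $\eta\ge0$, containing the rest state, on which $\min_\tau\min(\ell,\pi/2-\psi)$ has infimum zero.*

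*Moreover, for $(\beta,\omega,\xi)$ in a compact set there are $\epsilon_0,C>0$ such that the following holds for $0\le\epsilon\le\epsilon_0$ and every $\ell_0\in(0,1)$.*

1. *$\mathcal C$ contains a gait with $\min\ell=\ell_0$, and its amplitude satisfies $\eta\ge\ell_0(1-\ell_0)/C$.*
2. *Every gait in $\mathcal C$ with $\eta>0$ and $\min\ell\ge\ell_0$ satisfies $D>0$ and $|\bar w-\kappa D|\le C\epsilon D/\ell_0$.*

Thus, for small $\epsilon$, the branch continues until the springs unload. Along it, the direction of travel is known outside a frequency window of width $O(\epsilon/\ell_0)$.

For weak forcing we can locate the inversion within this window, and $\epsilon$ need not be small.

**Theorem 3.** *Let $(\beta,\epsilon,\omega,\xi)$ range over a compact set. For small $\eta>0$ there is a unique gait near rest, and it is asymptotically stable. It satisfies*

$$\bar w=(\kappa+\epsilon\eta^2K)\,D,\qquad D=\frac{\xi\eta^2/2}{(1-\gamma)^2+\big(\xi+\lambda(\gamma-1)\big)^2}+O(\eta^4), \tag{20}$$

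*where $K$ is analytic in $\eta^2$ and in the other parameters.*

*Let $\Omega$ vary over a compact interval with $\Omega_*$ in its interior, the robot and $\eta$ being fixed. Then, for small $\eta$, $\bar w$ vanishes exactly once, at*

$$\Omega=\Omega_*\Big(1+\tfrac12K_0\,\epsilon\eta^2+O\big(\epsilon\eta^2(\epsilon+\eta^2)\big)\Big). \tag{21}$$

*With $\gamma$ and $\xi$ evaluated at $\omega=1$, the coefficient is*

$$K_0=\tan\beta\;\frac{2(4\gamma-1)(8\gamma+3+\gamma^{-1})-\xi^2(9+74\gamma+104\gamma^2)}{2\big[4(1-4\gamma)^2+\xi^2(3+4\gamma)^2\big]\big[(1-\gamma)^2+\xi^2\gamma^2\big]}. \tag{22}$$

Since $\kappa\xi=\lambda-\xi$, the leading term of (20) at $\epsilon=0$ is formula (12) of [2]. The coefficient $K_0$ is not identically zero, so the exact amplitude independence in (15) is lost at first order in $\epsilon$.

### 3.5 Dry friction

Lemma 1 does not use the friction law. Consider the stiff-leg model with Coulomb friction of coefficient $\mu_d$, the same for stick and slip. With $m=\mu_d\cot\alpha$, the law (7) is replaced by

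$$|r|\le mn,\qquad r=-mn\operatorname{sign}s\quad\text{where }s\ne0. \tag{23}$$

**Theorem 4.** *(a) Every motion satisfies $|\bar w-\kappa D|\le D/m$. In particular, if $\omega^2<m/(1+m)$, every motion with $D>0$ goes forward, whatever the amplitude.*

*(b) Suppose that $m<1$, $\omega\neq1$, and $\chi/\omega$ is not an integer. Put*

$$j=\operatorname{sign}(1-\omega),\qquad \eta_c=\frac{m\,|\omega^2/\chi^2-1|}{\omega^2+m|1-\omega^2|}.$$

*For $\eta=(1+d)\eta_c$ with $d>0$ small, there is a $2\pi$-periodic stick-slip motion with*

$$\bar w=j\,\frac{9m}{4\pi\,\omega^2\sigma^2(1-jm)}\;d^2\,(1+o(1))\qquad(d\to0). \tag{24}$$

*For such $d$, every $2\pi$-periodic motion whose $\theta$ is close enough to the pinned response (25) below travels in the direction $j$.*

Part (a) follows at once from (10), because $D=m\langle n|s|\rangle$. Part (b) is proved in Section 5.4.

## 4 Discussion of the physical implications

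The law (3) fixes the cost of transport of a stiff-legged robot:

$$\frac{P}{Mg|\bar v|}=\frac{\tan\alpha}{\big|\Omega_{\rm inv}^2/\Omega^2-1\big|}.$$

Amplitude, friction coefficient and initial data all drop out. Driving harder changes speed and power in the same proportion. Backward travel always costs more than $\tan\alpha$, while forward travel costs less than this when $\Omega<\Omega_{\rm inv}/\sqrt2$.

The number $\kappa$ has a mechanical meaning. Pin the feet of the stiff-legged robot to the ground. Away from the resonance $\omega=\chi$, the harmonic response is

$$\theta^\circ=\frac{f}{\omega^2/\chi^2-1},\qquad r^\circ=\omega^2\theta^\circ,\qquad n^\circ-1=(1-\omega^2)\theta^\circ=\kappa\,r^\circ. \tag{25}$$

So $\kappa$ is the ratio of the oscillating normal reaction to the tangential one, and $\Omega_{\rm inv}$ is the frequency at which a pinned robot presses on the ground with constant force.

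When the feet slide periodically, $n-n^\circ$ and $r-r^\circ$ are the response of an undamped linear system to the foot displacement. Away from resonances, each of their harmonics is therefore in quadrature with $s$. They contribute neither to $\langle ns\rangle$ nor to $\langle rs\rangle$, which explains why the higher harmonics are absent from (3).

For compliant legs and weak forcing, the main correction to (2) is the replacement of $\Omega_{\rm inv}$ by $\Omega_*$. The prototype in [2] has $MgL/k\approx0.235$ and $\alpha=35.2^\circ$. This gives $\beta\approx44.7^\circ$ and $\Omega_*\approx1.05\,\Omega_{\rm inv}$. Both predictions lie in the band from 10 to 18 Hz in which those experiments were inconclusive.

All our results assume permanent contact, so hopping is excluded. Stability is proved only for the small gaits of Theorem 3, although Theorem 1 does not require it. For Coulomb friction, the inversion at $\Omega_{\rm inv}$ is established only near the onset of slip. The simulations in [1, 9] indicate that the direction can depend on the amplitude further from onset.

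## 5 Appendix. Existence and continuation of periodic gaits

### 5.1 The rest state

For $\eta=0$, rest is the only gait. Indeed, (10) gives $D=0$, so $s\equiv r\equiv0$. Then $w$ is constant and $x'=-w$. Periodicity forces $w=0$ and $\theta$ constant, so $n=1$ and $q=0$. This is the static equation, whose only root in $U$ is $\theta=0$.

For every $\epsilon$, the linearization at rest is

$$\gamma\theta''+\theta=-\xi s,\qquad w'=-\lambda s,\qquad s=w+\theta'.$$

Its characteristic polynomial is $\gamma z^3+(\gamma\lambda+\xi)z^2+z+\lambda$. The coefficients are positive and $\gamma\lambda+\xi>\gamma\lambda$, so by the Routh–Hurwitz criterion all roots have negative real part.

Rest is therefore a nondegenerate attracting fixed point of the period map $\Pi_0$. As in [3], the implicit function theorem gives, for small $\eta$, a unique nearby fixed point of the period map $\Pi_\eta$. It is asymptotically stable and analytic in all parameters (see also [6, Section 6.1]).

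### 5.2 Proof of Theorem 2

*A priori bounds.* Fix a compact interval $I\subset(0,\pi/2)$ containing $\beta$, and consider gaits with $\psi\in I$. Constants may now depend on $I$, on a compact set of $(\beta,\omega,\xi)$, and on an upper bound for $\epsilon$. The quantities $c$, $J$, $dx/d\theta$ and $dy/d\theta$ are bounded above and away from zero.

We have $r=\ell/c-nJ$, with $\ell,n>0$, $\langle r\rangle=0$ and $\langle n\rangle=1$. Thus $\langle\ell/c\rangle=\langle nJ\rangle\le C$, and consequently $\langle|\theta|\rangle$, $\langle|y|\rangle$ and $\langle|r|\rangle$ are bounded. Multiplying the vertical balance by $\sin\tau$ gives

$$\eta/2=\gamma\langle y\sin\tau\rangle-\langle n\sin\tau\rangle\le C.$$

It follows that $y''$ and $w'$ are bounded in $L^1$, and hence that $\theta$ and $\theta'$ are uniformly bounded. Since $\langle ns\rangle=0$, the function $s=w+x'$ vanishes somewhere, which bounds $w$. Altogether,

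$$\eta+|\theta|+|\theta'|+|w|\le C,\qquad \delta\le C\epsilon. \tag{26}$$

Suppose in addition that $\ell\ge\ell_0$, and let $z=J-\xi s$. From $s'=r/\omega^2+(y'/J)'$ and (26) we get

$$z'=\xi n\left(\frac J{\omega^2}+\frac1{\gamma J}\right)+O(1).$$

At a minimum point of $z$ this forces $n\le C$, and then (19) gives $\min z\ge\ell_0/C$. Since $z$ is also bounded above, a second use of (19) yields

$$J-\xi s\ge\ell_0/C,\qquad \ell_0/C\le n\le C/\ell_0,\qquad \Lambda\le C/\ell_0. \tag{27}$$

*Continuation.* We use the following form of the Leray–Schauder principle [10, 11]. Let $G$ be a $C^1$ map from an open subset of $\mathbb R\times\mathbb R^3$ to $\mathbb R^3$. Suppose that $G(0,\cdot)$ has exactly one zero, and that this zero is nondegenerate. Then the connected component of $\{G=0,\ \eta\ge0\}$ through it is not compact.

Take $G=\mathrm{Id}-\Pi_\eta$, defined on the pairs $(\eta,\text{initial value})$ whose solution stays in $U$ on $[0,2\pi]$. By Section 5.1 the principle applies. Let $\mathcal C$ be the resulting component.

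Suppose that $\ell$ and $\pi/2-\psi$ were bounded away from zero on $\mathcal C$. Since $\psi\ge\alpha$ on $U$, (26) and (27) would bound $\eta$ and confine all gaits of $\mathcal C$ to a compact subset of $U$. By continuous dependence on the data, $\mathcal C$ would be compact. This contradiction proves the first assertion.

*Small $\epsilon$.* Take $I=[\beta/2,\ \beta/2+\pi/4]$. If $\epsilon_0$ is small, (26) shows that a gait with $\psi\in I$ stays in the interior of $I$ and has $\delta\le\delta_0$. Such gaits form a nonempty, open and closed subset of $\mathcal C$, so they are all of $\mathcal C$.

The continuous function $\min\ell$ thus has infimum $0$ on $\mathcal C$. It equals $1$ at rest, so it takes every value $\ell_0\in(0,1)$. Statement 2 follows from (14), (26) and (27).

Finally, (10) and (17) give $\|\theta\|^2+\|\theta'\|^2\le C\Lambda D\le C\Lambda\eta\|\theta\|$. Hence $\max|\theta|\le C\eta/\ell_0$. If $\min\ell=\ell_0$, then also $\max|\theta|\ge(1-\ell_0)/C$, which completes statement 1. ∎

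### 5.3 Proof of Theorem 3

Existence, uniqueness and stability were shown in Section 5.1. Changing $\eta$ to $-\eta$ shifts the gait by half a period, so $D$ and $\langle\rho\rangle$ are even analytic functions of $\eta$.

Write first-order terms as $\operatorname{Re}(\hat g\,e^{i\tau})$, and choose the time origin so that $\hat s=A$ is real. The linearized equations give

$$\hat r=-\xi A,\qquad \hat\theta=-(\lambda+i)A,\qquad \hat n=(\xi-\lambda-i)A,$$

$$\hat f=\gamma\hat\theta-\hat n=\big(-\xi-\lambda(\gamma-1)+i(1-\gamma)\big)A .$$

Since $|\hat f|=\eta$ and $D=\xi A^2/2+O(\eta^4)$, the formula for $D$ in (20) follows.

By (11), $\rho=O(\eta^3)$ and $\rho$ vanishes at $\epsilon=0$. Being even, $\langle\rho\rangle$ is divisible by $\epsilon\eta^4$. Hence $K=\langle\rho\rangle/(\epsilon\eta^2D)$ is analytic, and (20) is proved.

When $\Omega$ varies, $\beta$ and $\epsilon$ are fixed and $\xi$ is proportional to $\omega$. The $\omega$-derivative of $\kappa+\epsilon\eta^2K$ is $-2\omega^{-3}+O(\eta^2)<0$. This function therefore has a single zero. The zero is given by (21), where $K_0$ is the value of $K$ at $\epsilon=\eta=0$ and $\omega=1$.

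To compute $K_0$, set $\omega=1$, so that $\gamma=\tan^2\beta$ and $\lambda=\xi$. To first order in $\epsilon$ we have $q-x=\frac32\epsilon\tan\beta\,\theta^2$ and $J'=\epsilon(1+\gamma)\cot\beta\,\theta'$. Thus

$$\langle\rho\rangle=\frac{\epsilon\tan\beta}{2}\Big\langle3f'\theta^2+(1+\gamma)\,\theta'\big(\theta'^2+\gamma Y'^2\big)\Big\rangle+O(\epsilon^2), \tag{28}$$

where the average is evaluated on the stiff-leg gait. On that gait $\langle\theta\rangle=\langle n-1\rangle+\langle r\rangle=0$, and

$$\hat\theta=aA,\qquad \hat Y=bA,\qquad \hat f=\gamma(a-b)A,\qquad a=-(\xi+i),\quad b=-i/\gamma .$$

Let $\operatorname{Re}(A^2Ze^{2i\tau})$ be the second-order term of $\theta$, and hence of $Y$. By (6), the corresponding coefficients for $r$ and $s$ are $(1-4\gamma)Z$ and $\frac i2(3+4\gamma)Z$. The second harmonic of the equation $r+\xi s=-\xi(n-1)s$ gives

$$Z=\frac{i\xi}{\Delta},\qquad \Delta=2(1-4\gamma)+i\xi(3+4\gamma).$$

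The product of two first harmonics $\hat g_1,\hat g_2$ and a second harmonic $\hat g_3$ has average $\frac14\operatorname{Re}(\overline{\hat g_1\hat g_2}\,\hat g_3)$. To order $A^4$, therefore,

$$\langle f'\theta^2\rangle=\frac{A^4}2\operatorname{Re}\frac{\xi\gamma\,\overline{(a-b)a}}{\Delta},\qquad \langle\theta'^3\rangle=\frac{A^4}2\operatorname{Re}\frac{3\xi\,\overline{a^2}}{\Delta},\qquad \langle\theta'Y'^2\rangle=\frac{A^4}2\operatorname{Re}\frac{\xi\,\overline{(b^2+2ab)}}{\Delta}.$$

The leading term of (28) is then $\epsilon\tan\beta\,\xi A^4\operatorname{Re}(W\Delta)/(4|\Delta|^2)$, where

$$\begin{aligned}W&=3\gamma(a-b)a+(1+\gamma)(3a^2+\gamma b^2+2\gamma ab)\\&=3(1+2\gamma)\xi^2-8\gamma-3-\gamma^{-1}+i\xi(5+14\gamma).\end{aligned}$$

The number $\operatorname{Re}(W\Delta)$ is the numerator of the fraction in (22). Dividing by $\epsilon\eta^2D$, whose leading term is $\frac12\epsilon\xi A^4[(1-\gamma)^2+\xi^2\gamma^2]$, we obtain (22). ∎

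### 5.4 Proof of Theorem 4(b)

As in [1], we identify the direction by comparing the two slip thresholds. We then construct the periodic motion by a fixed-point argument.

Let $\zeta=\theta-\theta^\circ$, with $\theta^\circ$ as in (25). For $\epsilon=0$, system (6) is equivalent to

$$\frac{\omega^2}{\chi^2}\zeta''+\zeta=\omega^2s',\qquad r=\omega^2\theta^\circ+\chi^2\zeta+\omega^2\sigma^2s', \tag{29}$$

together with $w=s-\theta'$ and $n=1+\theta-r$.

Because $m<1$, we have $m<\omega^2+m|1-\omega^2|$. Hence $1+\theta$ is bounded away from zero when $d$ and $\zeta$ are small. In this range, (23) says that for $\nu=\pm1$

$$-\nu r\le\frac{m(1+\theta)}{1-\nu m},\qquad\text{with equality where }\nu s>0.$$

These inequalities imply $n\ge(1+\theta)/(1+m)>0$. By (29) they are equivalent to

$$g_\nu\le\omega^2\sigma^2\,\nu s',\qquad\text{with equality where }\nu s>0, \tag{30}$$

where

$$g_\nu=-\frac{m+\nu\big(\omega^2+\nu m(1-\omega^2)\big)\theta^\circ}{1-\nu m}-\left(\nu\chi^2+\frac m{1-\nu m}\right)\zeta .$$

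Put $B=m/(1-jm)$. By the definition of $\eta_c$, there is a phase $\tau_0$ such that

$$g_j=B\big((1+d)\cos(\tau-\tau_0)-1\big)+O(|\zeta|).$$

On the other hand, $g_{-j}<0$ everywhere for small $d$ and $\zeta$, because $\big|\omega^2-m|1-\omega^2|\big|<\omega^2+m|1-\omega^2|$.

Given a continuous $2\pi$-periodic $\zeta$ with $\max|\zeta|\le d^{3/2}$, define $p$ by the classical reflection formula

$$p(\tau)=\frac1{\omega^2\sigma^2}\,\max_{0\le a\le2\pi}\int_{\tau-a}^{\tau}g_j .$$

Since $\langle g_j\rangle<0$, the maximum may equally be taken over all $a\ge0$. The function $p$ is nonnegative, periodic and Lipschitz. Where $p>0$ we have $\omega^2\sigma^2p'=g_j$. Where $p=0$ we have $g_j\le0$, and $p'=0$ almost everywhere.

Thus $s=jp$ satisfies (30) for $\nu=j$. It also satisfies (30) for $\nu=-j$. On $\{p=0\}$ this follows from $g_{-j}<0$, and on $\{p>0\}$ the force $r$ is at the opposite end of its admissible interval.

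The function $p$ increases with $g_j$, so it lies between the functions obtained by replacing the $\zeta$-term with $\pm Cd^{3/2}$. In the variable $\varsigma=(\tau-\tau_0)/\sqrt d$, both comparison functions for $g_j$ equal $Bd\,(1-\varsigma^2/2+o(1))$ on bounded intervals. Over one period, each is positive only on one interval, whose endpoints tend to $\pm\sqrt2$. Integration shows that $p$ is supported, over one period, in a bounded $\varsigma$-interval, and that

$$\frac{\omega^2\sigma^2}{Bd^{3/2}}\,p\ \longrightarrow\ \begin{cases}\frac16(\varsigma+\sqrt2)^2(2\sqrt2-\varsigma),&-\sqrt2\le\varsigma\le2\sqrt2,\\[2pt]0,&\text{otherwise,}\end{cases}$$

uniformly. The limit has integral $9/2$. Therefore, uniformly in $\zeta$,

$$\langle p\rangle=\frac{9B\,d^2}{4\pi\omega^2\sigma^2}\,(1+o(1)). \tag{31}$$

Since $\chi/\omega$ is not an integer, the first equation in (29) with $s=jp$ has a unique periodic solution $\tilde\zeta$. Its Green's function has a bounded derivative, so for small $d$

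$$\max|\tilde\zeta|\le C\langle p\rangle\le Cd^2\le d^{3/2},\qquad \max|\tilde\zeta'|\le C\max p .$$

The map $\zeta\mapsto\tilde\zeta$ is thus a continuous compact map of a closed ball into itself. Schauder's theorem provides a fixed point, which solves (6) and (23). Its average velocity is $\bar w=\langle s\rangle=j\langle p\rangle$, and (31) gives (24).

For the last assertion, take any $2\pi$-periodic motion with $\zeta$ small. By (30), the function $-js$ is strictly decreasing wherever it is positive. It is periodic, so $js\ge0$ everywhere. If $s\equiv0$, then (29) gives $\zeta\equiv0$, and $g_j(\tau_0)>0$ contradicts (30). Hence $j\bar w>0$. ∎
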